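\documentclass{article}

\usepackage{a4,amsmath,amsthm,amssymb}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Problem}

\theoremstyle{definition}
\newtheorem{de}[thm]{Definition}

\newcommand{\A}{\mathbf{A}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\D}{\mathbf{D}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Pow}{\mathcal{P}}
\newcommand{\kset}{\underline{k}}
\newcommand{\nset}{\underline{n}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\ISP}[1]{\mathbb{ISP}(#1)}

\title{Supernilpotence prevents dualizability\\ by double counting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Bentz and Mayr that a finite nilpotent Mal'cev
algebra is inherently non-dualizable if it has a non-abelian supernilpotent congruence.
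The ghost element is excluded by summing a matrix once by rows and once by columns.
The argument needs only the Mal'cev identities and the definition of the higher commutator.
Since it makes no use of the nilpotence of the algebra, the theorem extends to all finite
algebras with a Taylor term.

\vskip 2mm
\noindent\emph{$2020$ Mathematics Subject Classification\/}. 08C20, 08A40, 08B10.
\end{abstract}

\section{Introduction} \label{sec:intro}

A natural duality represents the members of the quasivariety $\ISP{\B}$ generated by a finite
algebra $\B$ as algebras of continuous homomorphisms, in the way that Stone duality represents
Boolean algebras. If there is such a representation, then $\B$ is called dualizable;
see~\cite{CD}, or Section~\ref{sec:proof} for the definition. A finite algebra $\A$ is
\emph{inherently non-dualizable} if no finite $\B$ with $\A\in\ISP{\B}$ is dualizable.
In that case neither $\A$ nor any finite superalgebra of $\A$ is dualizable.

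Among algebras with a Mal'cev term, the abelian ones are dualizable~\cite{Gi,KS:DA}, whereas
non-abelian nilpotent rings~\cite{Sz} and groups~\cite{QS} are not. Bentz and Mayr found the
common reason for these negative results. They proved the following
(Theorems~3.1 and~1.1 in the arXiv version of~\cite{BM}) and showed by an example that
nilpotence alone does not suffice.

\begin{thm}[Bentz, Mayr] \label{th:BM}
Let $\A$ be a finite nilpotent algebra in a congruence modular variety that satisfies one of
the following conditions:
\begin{enumerate}
\item \label{it:sn} some congruence of $\A$ is supernilpotent but not abelian;
\item \label{it:pp} $\A$ is non-abelian, has finite type, and is a direct product of algebras
of prime power order.
\end{enumerate}
Then $\A$ is inherently non-dualizable.
\end{thm}

The proof in~\cite{BM} first decomposes the term operations of a nilpotent algebra into sums
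of commutator terms and establishes multilinearity of those of top rank. It then splits into
two cases, according to whether these are alternating, and derives a parity invariant for each.
Finally, a second family of auxiliary elements is constructed to control homomorphisms.
Jackson~\cite{Ja} gave another proof for groups, based on projective planes, which also covers
many semigroups. We know of no other proof of the general theorem.

The proof given here needs none of these steps. Its idea is that a finite matrix whose column
sums all vanish cannot have exactly one non-zero row sum. Supernilpotence makes this count
valid for the addition $x+y:=m(x,o,y)$ given by a Mal'cev operation $m$, even though this
addition need not be associative or commutative.

Several ingredients come from earlier work. We use the standard ghost element
method~\cite[10.5.5]{CD}, \cite[Lemma~5.2]{CDP}. From~\cite{BM}, which builds on Szab\'o's
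construction~\cite{Sz}, we take coordinates indexed by subsets, the shape of the ghost, and the
pigeonhole trick of replacing one argument of an absorbing polynomial by a congruent one with
disjoint support. The use of points and lines to organize such a construction appears
in~\cite{Ja}. What is new is the choice of coordinates in Section~\ref{sec:proof}, together with
the comparison of rows and columns that it permits.

Section~\ref{sec:super} defines supernilpotence and proves two small lemmas about it.
In Section~\ref{sec:proof} we prove a more general result, Theorem~\ref{th:main}, without
appeal to any outside results. Theorem~\ref{th:BM} follows from it by the two standard facts
with which~\cite{BM} also translates the hypotheses. Section~\ref{sec:taylor} records the
consequence for algebras that are not nilpotent.

\section{Supernilpotence and set functions} \label{sec:super}

Fix an algebra $\A$ and a congruence $\alpha$ of $\A$. We write $\nset:=\{1,\dots,n\}$ and
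$\N_0:=\{0,1,2,\dots\}$, and $\Pow(V)$ is the power set of $V$. Polynomial operations of $\A$
are applied pointwise to $A$-valued functions.

\begin{de}
Let $V$ be a non-empty set. A \emph{switch at} $v\in V$ is a function
\[ \Pow(V)\to A,\quad S\mapsto \begin{cases} b & \text{if } v\in S,\\ a & \text{if } v\notin S,\end{cases}
\qquad\text{where } (a,b)\in\alpha. \]
We let $F(V)$ be the subuniverse of $\A^{\Pow(V)}$ generated by all switches.
\end{de}

Constant functions are switches, so $F(V)$ is closed under all polynomial operations of $\A$.
Every $h\in F(V)$ has the following properties, because switches have them and the operations
of $\A$ preserve them.
\begin{enumerate}
\item[(F1)] All values of $h$ lie in one $\alpha$-class.
\item[(F2)] There is a finite $U\subseteq V$ such that $h(S)=h(S\cap U)$ for all $S\subseteq V$.
\item[(F3)] For $W,X,Y\subseteq V$ with $W\neq\emptyset$, the function
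$S\mapsto h((S\cap X)\cup Y)$ on $\Pow(W)$ belongs to $F(W)$.
\end{enumerate}

The elements of $F(\nset)$ are the functions $f(\bar x_1,\dots,\bar x_n)$, where $f$ is a
polynomial operation and $\bar x_s$ is a tuple of switches at $s$. The $2^n$ values of such a
function arise by choosing, for each of the $n$ blocks of variables of $f$, one of two given
$\alpha$-related tuples. Hence Bulatov's term condition for the vanishing of the $n$-ary
commutator $[\alpha]_n:=[\alpha,\dots,\alpha]$ reads as follows.

\begin{de}[{\cite{Bu,AM}}] \label{de:tc}
For $n\geq 2$, we have $[\alpha]_n=0$ if every $h\in F(\nset)$ that satisfies
\[ h(S)=h(S\setminus\{n\}) \]
for all $S\subsetneq\nset$ also satisfies it for $S=\nset$. The congruence $\alpha$ is
\emph{abelian} if $[\alpha]_2=0$, and \emph{supernilpotent} if $[\alpha]_{k+1}=0$ for some
$k\geq 1$.
\end{de}

For the rest of this section we assume that $\A$ has a polynomial operation $m$ with
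\begin{equation} \label{eq:m}
m(x,y,y)=x=m(y,y,x)\quad\text{for all }(x,y)\in\alpha.
\end{equation}
For Mal'cev algebras the next two lemmas are known in other formulations; see~\cite{AM,Op}.

\begin{lem} \label{le:absorb}
Let $k\geq2$ and $[\alpha]_k\neq0$. Then there are distinct $o,e\in A$ and $w\in F(\kset)$ such
that $w(\kset)=e$ and $w(S)=o$ for all $S\subsetneq\kset$.
\end{lem}

\begin{proof}
Let $h\in F(\kset)$ violate the condition of Definition~\ref{de:tc}. Put $e:=h(\kset)$,
$o:=h(\kset\setminus\{k\})$, and
\[ w(S):=m\bigl(h(S),h(S\setminus\{k\}),o\bigr). \]
Then $w\in F(\kset)$ by (F3), and $w$ has the stated values by (F1) and~\eqref{eq:m}.
\end{proof}

\begin{lem} \label{le:degree}
Let $k\geq1$ and $[\alpha]_{k+1}=0$, and let $U$ be finite and non-empty. If $p,q\in F(U)$
agree on all sets with at most $k$ elements, then $p=q$.
\end{lem}

\begin{proof}
Since $p(\emptyset)=q(\emptyset)$, all values of $p$ and $q$ lie in one $\alpha$-class.
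Suppose that $T$ is minimal with $p(T)\neq q(T)$. Then $T$ is a disjoint union $W\cup Y$ with
$|W|=k+1$. By (F3),
\[ h(S):=m\bigl(p(S\cup Y),q(S\cup Y),q(T)\bigr)\qquad(S\subseteq W) \]
defines an element of $F(W)$. By~\eqref{eq:m} and the minimality of $T$, we have $h(S)=q(T)$
for all $S\subsetneq W$, but $h(W)=p(T)$. Identifying $W$ with $\underline{k+1}$, we obtain a
contradiction to $[\alpha]_{k+1}=0$.
\end{proof}

\section{Proof of Theorem~\ref{th:BM}} \label{sec:proof}

We will deduce Theorem~\ref{th:BM} from the following statement, in which $\A$ need not be
nilpotent.

\begin{thm} \label{th:main}
Let $\A$ be a finite algebra with a non-abelian supernilpotent congruence $\alpha$ and a
polynomial operation $m$ satisfying~\eqref{eq:m}. Then $\A$ is inherently non-dualizable.
\end{thm}

We recall the definition of dualizability from~\cite{CD}. An \emph{alter ego} of a finite algebra
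$\B$ is the discrete space $B$ together with finitary relations and (partial) operations, such
that the relations and the graphs of the operations are subuniverses of powers of $\B$.
For $\D\in\ISP{\B}$, the set $\Hom(\D,\B)\subseteq B^D$ carries the product topology and the
pointwise structure. Each \emph{evaluation} $\varphi\mapsto\varphi(d)$, $d\in D$, is a
continuous structure preserving map $\Hom(\D,\B)\to B$. The algebra $\B$ is
\emph{dualizable} if it has an alter ego for which, for every $\D\in\ISP{\B}$, the evaluations
are the only such maps.

The ghost element method~\cite{CD,CDP} rests on the next lemma, whose proof we include.

\begin{lem} \label{le:limit}
Let $\B$ be finite and dualizable, let $\D\in\ISP{\B}$, let $d_0,d_1,\ldots\in D$, and let
$N\in\N_0$. Assume that for every $\varphi\in\Hom(\D,\B)$ there is $\varepsilon(\varphi)\in B$
such that $\varphi(d_j)=\varepsilon(\varphi)$ for all but at most $N$ indices $j$.
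Then there is $d\in D$ with $\varphi(d)=\varepsilon(\varphi)$ for all $\varphi\in\Hom(\D,\B)$.
\end{lem}

\begin{proof}
The map $\varepsilon$ is continuous, because $\varepsilon(\varphi)$ is the majority value among
$\varphi(d_0),\dots,\varphi(d_{2N})$. On any finite set of homomorphisms, $\varepsilon$ agrees
with the evaluation at some $d_j$. So it preserves the finitary relations and operations of any
alter ego. Since $\B$ is dualizable, $\varepsilon$ is an evaluation.
\end{proof}

Now let $\A,\alpha,m$ be as in Theorem~\ref{th:main}, and let $k\geq1$ be minimal with
$[\alpha]_{k+1}=0$. As $\alpha$ is not abelian, $k\geq2$ and $[\alpha]_k\neq0$.
Take $o$, $e$ and $w$ from Lemma~\ref{le:absorb}, and write
\[ w=f(\bar x_1,\dots,\bar x_k) \]
with a polynomial operation $f$ and tuples $\bar x_s$ of switches at $s$.
Let $r$ be the length of $\bar x_1$. Note that $(o,e)\in\alpha$ by (F1).

We regard $V:=\N_0\times\N_0\times\kset$ as an infinite grid, with \emph{cells},
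\emph{rows} and \emph{columns}
\[ C_{ij}:=\{(i,j,s): s\in\kset\},\qquad R_i:=\bigcup_{j\in\N_0}C_{ij},\qquad
K_j:=\bigcup_{i\in\N_0}C_{ij}. \]
A \emph{line} is a row or a column. Our set of coordinates is
\[ J:=\{\text{lines}\}\cup\{\text{subsets of lines that contain no cell}\}\subseteq\Pow(V), \]
and $\D$ is the subalgebra of $\A^J$ with universe
\[ D:=\{h|_J : h\in F(V)\}. \]
It contains all constant functions, so $f$ and $m$ act on $D$ as polynomial operations of $\D$.
We denote the constant function with value $o$ by $\hat o$.

Let $\bar x_s^{ij}$ be the tuple over $D$ obtained from $\bar x_s$ by replacing each switch at
$s$ by the switch at $(i,j,s)$ with the same values, restricted to $J$. Put
\[ w_{ij}:=f(\bar x_1^{ij},\dots,\bar x_k^{ij})\in D. \]
By the choice of $w$, the value $w_{ij}(S)$ is $e$ if $C_{ij}\subseteq S$ and $o$ otherwise.
Thus for $S\in J$,
\begin{equation} \label{eq:w}
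w_{ij}(S)=\begin{cases} e & \text{if } S=R_i \text{ or } S=K_j,\\ o & \text{otherwise.}\end{cases}
\end{equation}
If $i'\neq i$ and $j'\neq j$, then no member of $J$ contains both $(i',j',1)$ and $(i,j,2)$.
Again by the choice of $w$, this gives
\begin{equation} \label{eq:apart}
f(\bar x_1^{i'j'},\bar x_2^{ij},\dots,\bar x_k^{ij})=\hat o
\qquad\text{whenever } i'\neq i \text{ and } j'\neq j.
\end{equation}

The ghost element is the pointwise limit of $w_{00},w_{01},w_{02},\dots$, namely the function
$g\in A^J$ with
\[ g(R_0):=e,\qquad g(S):=o\quad\text{for } S\in J\setminus\{R_0\}. \]
We first exclude it from $D$ by double counting.

\begin{lem} \label{le:ghost}
The function $g$ does not belong to $D$.
\end{lem}

\begin{proof}
Suppose that $g=t|_J$ with $t\in F(V)$. By (F2) there is $n$ such that $t(S)=t(S\cap U)$ for
all $S\subseteq V$, where $U:=\bigcup_{i,j\leq n}C_{ij}$. Write $x+y:=m(x,o,y)$, and bracket
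sums from the left. Since $t(\emptyset)=o$, all values of $t$ lie in the $\alpha$-class of $o$,
on which $o$ is a two-sided neutral element for $+$. For $S\subseteq U$ define
\begin{align*}
p(S)&:=t(S\cap R_0)+t(S\cap R_1)+\dots+t(S\cap R_n),\\
q(S)&:=t(S\cap K_0)+t(S\cap K_1)+\dots+t(S\cap K_n).
\end{align*}
Then $p,q\in F(U)$ by (F3).

Let $S\subseteq U$ have at most $k$ elements. If $S$ is a cell, then each of the two sums has
one summand $t(S)$, and its other summands are $t(\emptyset)=o$. If $S$ is not a cell, then it
contains no cell. In this case $S\cap L\in J\setminus\{R_0\}$ for every line $L$, so all
summands are $o$. Either way $p(S)=q(S)$.

Lemma~\ref{le:degree} now yields $p=q$. But $t(U\cap L)=t(L)=g(L)$ for every line $L$, so
\[ p(U)=e+o+\dots+o=e\quad\text{and}\quad q(U)=o+o+\dots+o=o, \]
a contradiction.
\end{proof}

Next we verify the hypothesis of Lemma~\ref{le:limit} for the sequence $w_{00},w_{01},\dots$.

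\begin{lem} \label{le:block}
If $\theta$ is a congruence of $\D$ with at most $n$ classes, then one class of $\theta$
contains $w_{0j}$ for all but at most $n^r$ indices $j$.
\end{lem}

\begin{proof}
Colour each cell $C_{ij}$ with the $r$-tuple of $\theta$-classes of the entries of
$\bar x_1^{ij}$. Choose one cell of each colour that occurs, and mark its row and its column.
This marks at most $n^r$ rows and at most $n^r$ columns.

Suppose that $R_i$ and $K_j$ are unmarked, and let $C_{i'j'}$ be the chosen cell with the
colour of $C_{ij}$. Then $i'\neq i$ and $j'\neq j$, so~\eqref{eq:apart} gives
\[ w_{ij}\equiv_\theta f(\bar x_1^{i'j'},\bar x_2^{ij},\dots,\bar x_k^{ij})=\hat o. \]

Now take an unmarked row $R_i$ with $i\neq0$ and any two distinct unmarked columns $K_j,K_l$.
By~\eqref{eq:w} we have the following table of values.
\[ \begin{array}{c|ccccc}
 & R_0 & R_i & K_j & K_l & \text{elsewhere}\\ \hline
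w_{0l} & e & o & o & e & o\\
w_{il} & o & e & o & e & o\\
w_{ij} & o & e & e & o & o\\ \hline
w_{0j} & e & o & e & o & o
\end{array} \]
From the table and~\eqref{eq:m} we obtain
\[ w_{0j}=m(w_{0l},w_{il},w_{ij})\equiv_\theta m(w_{0l},\hat o,\hat o)=w_{0l}. \qedhere \]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Suppose that $\A\in\ISP{\B}$ for a finite dualizable algebra $\B$. Then $\D\in\ISP{\B}$.
By Lemma~\ref{le:block}, applied to kernels of homomorphisms, Lemma~\ref{le:limit} applies
with $d_j:=w_{0j}$ and $N:=|B|^r$. So there is $d\in D$ such that every
$\varphi\in\Hom(\D,\B)$ satisfies $\varphi(d)=\varphi(w_{0j})$ for all large $j$.

Let $S\in J$ and $\psi\in\Hom(\A,\B)$. Taking $\varphi(x):=\psi(x(S))$ and $j$ large, we get
\[ \psi(d(S))=\psi(w_{0j}(S))=\psi(g(S)). \]
The homomorphisms from $\A$ to $\B$ separate points, since $\A\in\ISP{\B}$.
Hence $g=d\in D$, contrary to Lemma~\ref{le:ghost}.
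\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:BM}]
A nilpotent algebra in a congruence modular variety has a Mal'cev
term~\cite[Theorem~6.2]{FM}, and such a term satisfies~\eqref{eq:m} for every congruence.
So Theorem~\ref{th:main} applies under condition~\eqref{it:sn}.
By~\cite[Lemma~7.6]{AM}, if a finite nilpotent Mal'cev algebra of finite type is a direct
product of algebras of prime power order, then its total congruence is supernilpotent.
Thus condition~\eqref{it:pp} implies condition~\eqref{it:sn}.
\end{proof}

\section{Beyond nilpotent algebras} \label{sec:taylor}

Theorem~\ref{th:main} applies to every finite Mal'cev algebra with a non-abelian supernilpotent
congruence. Since~\eqref{eq:m} is required only within the classes of $\alpha$, a Taylor term is
already enough. As far as we know, this extension is new.

\begin{cor} \label{co:taylor}
Let $\A$ be a finite algebra with a Taylor term, for example any finite algebra in a congruence
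modular variety. If $\A$ has a non-abelian supernilpotent congruence, then $\A$ is inherently
non-dualizable.
\end{cor}

\begin{proof}
Kearnes and Szendrei~\cite{KS:SN} showed that every supernilpotent congruence of a finite algebra
is nilpotent, and hence solvable. By a theorem of Hobby and McKenzie~\cite{HM}
(see also~\cite{BKS}), a finite algebra with a Taylor term has a ternary term that satisfies the
Mal'cev identities on each class of each solvable congruence. So Theorem~\ref{th:main} applies.
\end{proof}

\section{A problem}

Jackson~\cite{Ja} proved that a finite nilpotent semigroup is inherently non-dualizable unless
all its products are zero. No non-trivial nilpotent semigroup has a Taylor term, so this result
lies outside Corollary~\ref{co:taylor}. We do not know whether the two have the following
common generalization.

\begin{pro}
Is every finite algebra with a non-abelian supernilpotent congruence inherently non-dualizable?
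\end{pro}

\end{document}
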